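# EXISTENCE, NONUNIQUENESS, AND RECONSTRUCTION OF THE WAVE SPEED FROM TRANSMISSION EIGENVALUES FOR ARBITRARY TRAVEL TIME

Claude

*Autonomous unpublished manuscript*

**Abstract:** A spherically symmetric wave speed $v$ in a ball of radius $b$ is to be recovered from the transmission eigenvalues that have spherically symmetric eigenfunctions. Let $a$ be the integral of $1/v$ over $[0,b]$. The known reconstruction from these data requires $a\le b$ and presupposes that a solution exists. We remove both restrictions: we characterize the spectra that occur, and we reconstruct all wave speeds with a given spectrum. Whenever $a\ne b$, these include an infinite-dimensional family. The characteristic function determines $v$ if and only if $a\le b$. For $a>b$ we find the exact thickness of the outer layer on which $v$ must be prescribed to restore uniqueness. Finally, the eigenvalues for any set of angular momenta $l$ with $\sum 1/l=\infty$ determine $v$, with no condition on $a$, on $v(0)$, or on the sign of $v-1$.

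**Short title:** Transmission eigenvalues for arbitrary travel time

**Keywords:** transmission eigenvalues, inverse spectral problem, isospectral sets, Jost function, Müntz condition

## 1. INTRODUCTION

In the ball $\Omega\subset\mathbf R^3$ of radius $b$ centered at the origin, consider the interior transmission problem
$$\begin{cases}\Delta\Psi+k^2\rho(|\mathbf x|)\Psi=0,\quad \Delta\Psi_0+k^2\Psi_0=0,&\mathbf x\in\Omega,\\ \Psi=\Psi_0,\quad \partial_{\mathbf n}\Psi=\partial_{\mathbf n}\Psi_0,&\mathbf x\in\partial\Omega,\end{cases}\tag{1.1}$$
with wave speed $v=1/\sqrt\rho$. The values of $k^2$ admitting a nontrivial solution are the transmission eigenvalues. Those with spherically symmetric eigenfunctions are called *special*.

We work in the admissible class $\mathcal A$ of Aktosun and Papanicolaou [2]. A *profile* $\rho\in\mathcal A$ is a positive $C^1$ function on $[0,\infty)$ that equals $1$ on $[b,\infty)$ and has an absolutely continuous derivative. The last condition makes explicit the integrability of $\rho''$ used in [2]. Let $\phi(x;k)$ solve
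$$\phi''+k^2\rho(x)\phi=0,\qquad \phi(0)=0,\quad\phi'(0)=1.\tag{1.2}$$
The special transmission eigenvalues, with their multiplicities, are given by the zeros of
$$D(k):=\frac{\sin(kb)}{k}\,\phi'(b;k)-\cos(kb)\,\phi(b;k).\tag{1.3}$$
For $\rho\not\equiv1$ one has [1]
$$D(k)=\gamma E(k),\qquad E(k):=k^{2d}\prod_{n}\Big(1-\frac{k^2}{k_n^2}\Big),\qquad d\ge1,\tag{1.4}$$
with a real constant $\gamma\ne0$. Thus, knowing the eigenvalues amounts to knowing $E$. We put
$$a:=\int_0^b\sqrt{\rho(x)}\,dx,\qquad \sigma:=b-a,\tag{1.5}$$
and we let $\beta\le b$ be the smallest number such that $\rho=1$ on $[\beta,\infty)$.

The inverse problem goes back to McLaughlin and Polyakov [16]. The following result is proved in [1] and, with a reconstruction procedure, in [2]; see also [8].

**Theorem 1.1** *Two profiles that both have $a<b$ coincide if they have the same $E$. Two profiles that both have $a=b$ coincide if they have the same $E$ and the same $\gamma$.*

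Existence is assumed in [1,2], and the case $a>b$ is posed in [2] as an open problem. Buterin, Yang, and Yurko [5] later showed that $\gamma$ is needed when $a=b$, and Theorem 1.1 was extended in [14] to piecewise $W_2^1$ profiles. For the Schrödinger version of the problem, isospectral sets in the case $a=b$ are treated in [21], and solvability conditions in terms of the characteristic function are given in [4, Appendix B].

For $a>b$, uniqueness has been obtained by adding norming constants [19] or the values of $\rho$ on an outer layer [3,20]. Isospectral pairs have been found outside $\mathcal A$: one with a jump in $\rho'$ [2, Example 6.2], and a piecewise constant one [3].

Our first two theorems solve the inverse problem in $\mathcal A$ for every value of $a$.

**Theorem 1.2** *Let $E$ be a product of the form (1.4). It corresponds to some $\rho\in\mathcal A$ if and only if*
$$kE(k)=B\sin(\delta k)+\int_0^{2b+\delta}w(t)\sin(kt)\,dt,\tag{1.6}$$
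*with $B$ and $w$ real, and one of the following holds:*

(I) *$\delta=B=0$, the function $w$ is absolutely continuous on $[0,2b]$, and $w(2b)=0$.*

(II) *$\delta>0$ and $B\neq0$. The function $w$ is absolutely continuous on $[0,2b+\delta]$ apart from a possible jump at $\delta$, and $w(0)=w(2b+\delta)=0$. For all large integers $n$, the function $E$ changes sign at least $n$ times in $\big(0,(n+\tfrac12)\pi/\delta\big)$.*

*Every corresponding profile has $|a-b|=\delta$.*

**Theorem 1.3** *Let $\rho\in\mathcal A$ with $\rho\not\equiv1$, and put $\delta=|a-b|$.*

(a) *If $a=b$, the profiles with the same $E$ are parametrized by $\gamma$, which ranges over a nonempty open set.*

(b) *If $a\ne b$, the profiles with the same $E$ consist of at most one with travel time $b-\delta$, together with a family with travel time $b+\delta$. This family is parametrized by a nonempty open subset of an infinite-dimensional Banach space.*

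(c) *Hence $E$ never determines $\rho$ in $\mathcal A$. The function $D$ determines $\rho$ in $\mathcal A$ if and only if $a\le b$. If $a<b$, then $E$ and the sign of $\gamma$ suffice.*

All of these profiles are reconstructed in Theorems 3.1 and 4.1.

Part (b) shows that the word "both" is essential in Theorem 1.1. The statements in [1,2] do not impose $a<b$ on the competing profile explicitly, and without that restriction they fail for every $\rho$ with $a<b$. The eigenvalues determine $|a-b|$, but not the sign of $a-b$.

The next theorem identifies how much of $\rho$ must be prescribed when $a>b$. Sufficiency of the thickness $(a-b)/2$, or of a slightly larger one, was known under additional hypotheses [3,20]. The main point here is that it is necessary for every profile.

**Theorem 1.4** *Let $\rho\in\mathcal A$ have $a>b$, and let $x_0\ge0$. Then $E$ and the values of $\rho$ on $[x_0,\infty)$ determine $\rho$ in $\mathcal A$ if and only if $\int_{x_0}^\beta\sqrt{\rho(x)}\,dx\ge(a-b)/2$.*

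Since the special eigenvalues never suffice, we turn to eigenfunctions whose angular part is a spherical harmonic of degree $l$. It is known [6,10] that the eigenvalues for all $l$ determine $\rho$ if $\rho(0)$ is given and $\rho-1$ does not change sign; see the recent survey [7]. In $\mathcal A$ we remove both hypotheses and use fewer data.

**Theorem 1.5** *Let $L$ be a set of positive integers with $\sum_{l\in L}1/l=\infty$. Suppose that, for each $l\in L$, the profiles $\rho_1,\rho_2\in\mathcal A$ have the same transmission eigenvalues of angular momentum $l$, with the same multiplicities. Then $\rho_1\equiv\rho_2$.*

The use of moments of $1-\rho$ comes from [6], and the use of analyticity in $l$ under a Müntz condition follows Ramm [17]. We do not decide whether finitely many angular momenta suffice, or whether the labels $l$ can be omitted from the data.

Section 2 characterizes the Jost functions of admissible profiles. Sections 3 and 4 treat $a\le b$ and $a>b$, respectively, and complete the proofs of Theorems 1.2 and 1.3. Section 3 also removes all smoothness from the first half of Theorem 1.1. Theorems 1.4 and 1.5 are proved in Sections 5 and 6, and Section 7 contains examples. Standard facts about entire functions are taken from [13]. We write $\overline{\mathbf C^+}$ for the closed upper half plane.

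## 2. PRELIMINARIES

Let $f(x;k)$ be the solution of $f''+k^2\rho f=0$ that equals $e^{ikx}$ for $x\ge b$, and let $F(k):=f(0;k)$. Comparing the Wronskian of $f$ and $\phi$ at $0$ and at $b$ gives
$$F(k)=e^{ikb}\big[\phi'(b;k)-ik\phi(b;k)\big],\qquad kD(k)=\frac{F(k)-F(-k)}{2i}.\tag{2.1}$$
The second identity is [2, Theorem 2.3]. For real $k$ it says that $kD(k)=\operatorname{Im}F(k)$.

We use the Liouville transformation
$$y(x):=\int_0^x\sqrt{\rho(s)}\,ds,\qquad p(y):=\rho(x)^{1/4},\qquad V(y):=\frac{p''(y)}{p(y)}.\tag{2.2}$$
The potential $V$ is real and integrable, and it vanishes for $y>a$. The solution of $-\tilde f''+V\tilde f=k^2\tilde f$ that equals $e^{iky}$ for $y\ge a$ is
$$\tilde f(y;k)=p(y)\,e^{-i\sigma k}f(x;k),\tag{2.3}$$
and $\tilde f(y;0)=p(y)$.

The following facts are known. Part (a) is a case of Korotyaev's characterization [11], and part (b) is in [15, Chapter 3].

**Proposition 2.1** *Fix $a>0$. Consider the real integrable potentials $V$ that vanish for $y>a$ and for which $\tilde f(0;k)$ has no zeros in $\overline{\mathbf C^+}$.*

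(a) *The map $V\mapsto\tilde f(0;\cdot)$ is a bijection onto the set of functions $1+\int_0^{2a}N(t)e^{ikt}dt$ that have no zeros in $\overline{\mathbf C^+}$, where $N$ is real and absolutely continuous and $N(2a)=0$. Moreover, $\sup\operatorname{supp}N=2\sup\operatorname{supp}V$.*

(b) *Define $M\in L^1(\mathbf R)$ by*
$$1-\frac{\tilde f(0;-k)}{\tilde f(0;k)}=\int_{-\infty}^\infty M(\xi)e^{-ik\xi}d\xi.\tag{2.4}$$
*For each $y\ge0$ the Marchenko equation*
$$K(y,\xi)+M(y+\xi)+\int_y^\infty K(y,s)M(s+\xi)\,ds=0,\qquad \xi>y,\tag{2.5}$$
*is uniquely solvable in $L^1(y,\infty)$, and $\tilde f(y;k)=e^{iky}+\int_y^\infty K(y,s)e^{iks}ds$.*

Two such potentials agree on $(y_0,\infty)$ if and only if their kernels $M$ agree on $(2y_0,\infty)$. Indeed, for $y>y_0$ equation (2.5) involves only these values of $M$, and for known $K$ it is a Volterra equation for $M$.

Let $\mathcal J$ be the set of functions
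$$F(k)=Ae^{i\sigma k}+\int_\sigma^{2b-\sigma}h(t)e^{ikt}dt\tag{2.6}$$
with the following properties:

- $\sigma<b$ and $A>0$;
- $h$ is real and absolutely continuous, and $h(2b-\sigma)=0$;
- $F(0)=1$, $F'(0)=0$, and $F$ has no zeros in $\overline{\mathbf C^+}$.

Positivity of $A$ follows from the other conditions if $A$ is real and nonzero. This is because $e^{-i\sigma k}F(k)$ is real on the positive imaginary axis, has no zeros there, and runs from $1$ to $A$.

**Theorem 2.2** *The map $\rho\mapsto F$ is a bijection from $\mathcal A$ onto $\mathcal J$, with $\sigma=b-a$ and $A=\rho(0)^{-1/4}$. To invert it, put $\tilde f(0;k)=e^{-i\sigma k}F(k)/A$, solve (2.4) and (2.5), and set*
$$p(y)=1+\int_y^\infty K(y,s)\,ds,\qquad x=\int_0^y\frac{ds}{p(s)^2},\qquad\rho(x)=p(y)^4.\tag{2.7}$$

PROOF: Let $\rho\in\mathcal A$. At $k=0$ both $f$ and $\partial_kf$ are linear in $x$, so they equal $1$ and $ix$. Hence $F(0)=1$ and $F'(0)=0$.

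A real zero $k\ne0$ of $F$ is impossible, since $f(x;k)$ and $f(x;-k)=f(x;k)^*$ have Wronskian $-2ik$. A zero with $\operatorname{Im}k>0$ would give $k^2\int_0^\infty\rho|f|^2=\int_0^\infty|f'|^2$, forcing $k^2>0$, which is absurd. Now (2.3) and Proposition 2.1(a) show that $F\in\mathcal J$.

The function $F$ determines $\sigma$ and $A$, hence $V$, and hence $\rho$ by (2.7). So the map is injective.

Conversely, let $F\in\mathcal J$ and put $a:=b-\sigma$. Proposition 2.1(a) gives a potential $V$ with $\tilde f(0;k)=e^{-i\sigma k}F(k)/A$. For $\kappa\ge0$, the zeros of the real function $\tilde f(\cdot\,;i\kappa)$ are simple and avoid $y=0$ and $y\ge a$. Their number is therefore independent of $\kappa$, and it is zero for large $\kappa$. Thus $p:=\tilde f(\cdot\,;0)$ is positive, and $p(0)=1/A$.

Now (2.7) defines an admissible profile for the radius $b':=\int_0^ap^{-2}$. By (2.3), its Jost function is $e^{ik(b'-b)}F(k)$. By the first paragraph, the derivative of this function vanishes at $k=0$. Since $F(0)=1$ and $F'(0)=0$, we get $b'=b$. ∎

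Taking imaginary parts in (2.6) gives
$$kD(k)=A\sin(\sigma k)+\int_\sigma^{2b-\sigma}h(t)\sin(kt)\,dt.\tag{2.8}$$

**Corollary 2.3** *If $\rho\in\mathcal A$ and $\rho\not\equiv1$, then $kD(k)$ is the Fourier transform of an odd measure whose support has right endpoint $2\beta-\sigma$. In particular, $D\not\equiv0$.*

PROOF: The support of $V$ ends at $y(\beta)=\beta-\sigma>0$. By Proposition 2.1(a), that of $h$ ends at $2\beta-\sigma$. This number exceeds $|\sigma|$, so no cancellation occurs there in (2.8). ∎

**Lemma 2.4** *Let $F$ have the form (2.6) with $A>0$ and with $h$ real and merely integrable. Assume that $F(0)>0$ and that $F$ has no real zeros. Let $\theta$ be the continuous argument of $F$ on $\mathbf R$ with $\theta(0)=0$, and let $Z$ be the number of zeros of $F$ in the upper half plane. Then $\theta(k)-\sigma k\to\pi Z$ as $k\to+\infty$.*

PROOF: By the Riemann–Lebesgue lemma, $e^{-i\sigma k}F(k)\to A$ as $k\to\infty$ in $\overline{\mathbf C^+}$. Since $\theta$ is odd, the claim is the argument principle. ∎

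**Proposition 2.5** *If $\rho\in\mathcal A$ and $\rho\not\equiv1$, then $E$ satisfies (1.6) and either (I) or (II), with $\delta=|\sigma|$ and $\gamma B=A\operatorname{sgn}\sigma$.*

PROOF: Extend $h$ by zero and put $w(t):=[h(t)-h(-t)]/\gamma$ for $t>0$. Then (2.8) gives (1.6) and the stated properties of $w$.

If $\sigma\ne0$, Lemma 2.4 gives $\theta(k)=\sigma k+o(1)$. Let $n$ be large and let $k$ run from $0$ to $(n+\frac12)\pi/\delta$. Then $\theta\operatorname{sgn}\sigma$ passes successively through $\frac\pi2,\frac{3\pi}2,\dots,(n-\frac12)\pi$ and ends near $(n+\frac12)\pi$. Therefore $\gamma kE=|F|\sin\theta$ changes sign at least $n$ times. ∎

The numbers $\delta$ and $B$ in (1.6) can be read off from the behavior of $E$ as $k\to+\infty$, and $w$ is then found by Fourier inversion. So all three are determined by $E$.

## 3. RECONSTRUCTION OF $\rho(x)$ WHEN $a\le b$

Suppose that $E$ satisfies (1.6) and either (I) or (II). Define
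$$H(k):=Be^{i\delta k}+\int_0^{2b+\delta}w(t)e^{ikt}dt.$$
The formulas below are equivalent to those of [2]. We add the conditions under which they produce a profile.

**Theorem 3.1**

(a) *In case (I), the profiles corresponding to $E$ are those with $F=1+\gamma[H-H(0)]$, where $\gamma\ne0$ is any real number such that this function has no zeros in $\overline{\mathbf C^+}$ and $\gamma H(0)\ne1$. These $\gamma$ form an open set containing all sufficiently small nonzero numbers.*

(b) *In case (II), a corresponding profile with $a=b-\delta$ exists if and only if $\delta<b$, the function $w$ vanishes outside $[\delta,2b-\delta]$, and $H$ has no zeros in $\overline{\mathbf C^+}$. It is then unique, $F=H/H(0)$, and $\gamma B>0$.*

PROOF: If $\sigma\ge0$, then $F$ is the Fourier transform of a real measure on $[0,\infty)$. The identity $\operatorname{Im}F=\gamma kE$ determines this measure on $(0,\infty)$, so $F-\gamma H$ is constant. The constant is $0$ if $\sigma>0$, and it is $1-\gamma H(0)$ if $\sigma=0$. With Theorem 2.2, this gives the formulas and the necessity of the conditions.

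Conversely, under these conditions the stated functions lie in $\mathcal J$, because $F'(0)=i\gamma E(0)=0$. Theorem 2.2 supplies the profile, and (2.1) gives $D=\gamma E$.

The last assertion in (a) holds because $H$ is bounded on $\overline{\mathbf C^+}$ and tends to $0$ at infinity. ∎

Uniqueness among profiles with $a<b$ needs no smoothness at all. The definitions (1.2)–(1.5) and the identities (2.1) make sense for integrable $\rho$.

**Theorem 3.2** *Let $\rho_1$ and $\rho_2$ be positive integrable functions on $(0,b)$, both with $a<b$. If they have the same special transmission eigenvalues with the same multiplicities, then $\rho_1=\rho_2$ almost everywhere.*

PROOF: We use two theorems of Krein on strings [9]. First, $\phi(b;k)$ and $\phi'(b;k)$ are entire of exponential type $a$. Second, these two functions determine $\rho$.

By Hadamard's theorem, $D_2=cD_1$ for some constant $c$. By (2.1), the function $g:=F_2-cF_1$ is then even and of exponential type. Since both travel times are less than $b$, (2.1) also shows that $g$ decays exponentially along the positive imaginary axis. Being even, it does so along the whole imaginary axis, and Carlson's theorem gives $g\equiv0$.

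Setting $k=0$ gives $c=1$. Hence $F_1=F_2$, so $\phi(b;k)$ and $\phi'(b;k)$ are the same for both profiles. ∎

## 4. RECONSTRUCTION OF $\rho(x)$ WHEN $a>b$

In this section $E$ satisfies (II). Put
$$S(k):=-\frac{kE(k)}B,\qquad c_0:=\frac{w(\delta^-)-w(\delta^+)}B,$$
$$G(k):=e^{-i\delta k}+c_0\int_{-\delta}^{\delta}e^{ikt}dt-\frac1B\int_0^{2b+\delta}w(t)e^{ikt}dt.$$
Then $\operatorname{Im}G=S$ on $\mathbf R$. The function $G$ has the form (2.6) with $\sigma=-\delta$ and $A=1$. Its kernel is absolutely continuous, because $w(0)=0$ and $c_0$ cancels the jump at $\delta$.

For real $\chi\in L^1(0,\delta)$, let
$$g_\chi(k):=\int_0^\delta\chi(t)\cos(kt)\,dt.$$
Let $X$ be the Banach space of real absolutely continuous functions on $[0,\delta]$ with $\chi(\delta)=0$, and let
$$\mathcal U:=\{\chi\in X:\ G+g_\chi\text{ has no zeros in }\overline{\mathbf C^+}\}.$$

**Theorem 4.1** *The set $\mathcal U$ is open and nonempty. The profiles corresponding to $E$ with $a=b+\delta$ are in bijection with the functions $\chi\in\mathcal U$. They are obtained from Theorem 2.2 with*
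$$F=A\,(G+g_\chi),\qquad \frac1A=G(0)+\int_0^\delta\chi(t)\,dt,\qquad\gamma=-\frac AB.\tag{4.1}$$

PROOF: We proceed in four steps.

(a) *The bijection.* If $\chi\in\mathcal U$, then the function $F$ in (4.1) lies in $\mathcal J$, since $F'(0)=iAS'(0)=0$. Its imaginary part on $\mathbf R$ is $\gamma kE$, so its profile corresponds to $E$. Moreover, $F$ determines $A$ and then $\chi$.

Conversely, take a corresponding profile with $\sigma=-\delta$. Proposition 2.5 gives $\gamma=-A/B$, so that $F/A-G$ is real on $\mathbf R$. This difference is the Fourier transform of a real absolutely continuous function on $[-\delta,2b+\delta]$, extended by zero. That function must be even. Hence it vanishes for $t>\delta$, and by continuity at $t=\delta$ as well. Thus $F/A-G=g_\chi$ with $\chi\in\mathcal U$.

(b) *Openness.* For $\chi\in L^1(0,\delta)$ we have $e^{i\delta k}(G+g_\chi)\to1$ at infinity in $\overline{\mathbf C^+}$. Also $|e^{i\delta k}g_\chi|\le\|\chi\|_{L^1}$ there. So the absence of zeros is an open condition on $\chi$ in $L^1$, and in particular $\mathcal U$ is open in $X$.

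Since $X$ is dense in $L^1$, it remains to find one real $\chi\in L^1(0,\delta)$ for which $G+g_\chi$ has no zeros in $\overline{\mathbf C^+}$.

(c) *An auxiliary function.* The Bessel function
$$J_0(\delta k)=\frac2\pi\int_0^\delta\frac{\cos(kt)}{\sqrt{\delta^2-t^2}}\,dt$$
has simple positive zeros $\omega_j$, with $\delta\omega_j=(j-\frac14)\pi+o(1)$. As $k\to+\infty$,
$$S(k)=-\sin(\delta k)+o(1),\qquad\operatorname{Re}G(k)=\cos(\delta k)+o(1).\tag{4.2}$$
Fix $n$ so large that the count in (II) holds, that $(-1)^jS(\omega_j)>0$ for all $j>n$, and that $(-1)^{n+1}S>0$ on $[(n+\frac12)\pi/\delta,\omega_{n+1}]$.

The last $n$ sign changes of $S$ before this interval provide points $0<\mu_1<\dots<\mu_n<\omega_{n+1}$ with $(-1)^jS(\mu_j)>0$. Put $\mu_0:=0$ and $\mu_j:=\omega_j$ for $j>n$, so that
$$(-1)^jS(\mu_j)>0,\qquad j\ge1.\tag{4.3}$$
Define
$$Q(k):=J_0(\delta k)\prod_{j=1}^n\frac{k^2-\mu_j^2}{k^2-\omega_j^2}.$$
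Then $Q$ is entire and even, $Q(0)>0$, and $(-1)^jQ>0$ on $(\mu_j,\mu_{j+1})$. The difference $Q(k)-J_0(\delta k)$ has type at most $\delta$ and belongs to $L^2(\mathbf R)$. By the Paley–Wiener theorem, $Q=g_{\chi_0}$ for some real $\chi_0\in L^1(0,\delta)$.

(d) *The winding number.* By (4.3), $Q$ does not vanish at any zero of $S$ in $[0,\infty)$. By (4.2), each large zero of $S$ is close to some $m\pi/\delta$, and both $Q$ and $\operatorname{Re}G$ have the sign $(-1)^m$ there. Only finitely many other zeros remain.

Hence, for a sufficiently large constant $\Lambda$, the function $\Phi:=G+\Lambda Q$ is nonzero and has the sign of $Q$ at every zero of $S$ in $[0,\infty)$. Since $\operatorname{Im}\Phi=S$, it follows that $\Phi$ has no real zeros and that $\Phi(0)>0$. It also follows that $(-1)^j\Phi$ avoids $(-\infty,0]$ on $[\mu_j,\mu_{j+1}]$.

Let $\theta$ be the continuous argument of $\Phi$ with $\theta(0)=0$. Suppose that $\theta(\mu_j)+j\pi\in[0,\pi)$, which is true for $j=0$. Then $\theta+j\pi$ stays in $(-\pi,\pi)$ on $[\mu_j,\mu_{j+1}]$, and by (4.3) it ends in $(-\pi,0)$. So the supposition holds for $j+1$, and hence for all $j$. Consequently
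$$\theta(\mu_j)+\delta\mu_j\le\tfrac34\pi+o(1).$$
Lemma 2.4 now gives $Z=0$. Thus $\chi=\Lambda\chi_0$ has the property required in (b). ∎

PROOF OF THEOREMS 1.2 AND 1.3: The conditions in Theorem 1.2 are necessary by Proposition 2.5. They are sufficient by Theorem 3.1(a) in case (I) and by Theorem 4.1 in case (II).

Theorem 1.3(a) follows from Theorem 3.1(a). If $a\ne b$, then $E$ satisfies (II) whatever the sign of $a-b$. Hence Theorem 1.3(b) follows from Theorems 3.1(b) and 4.1.

For (c), if $a=b$ then $\gamma$ determines $F$ by Theorem 3.1(a). If $a\ne b$, then $\gamma B>0$ for the profile with $a<b$, while $\gamma B<0$ for all those with $a>b$. If $a>b$, adding to $\chi$ any small element of $X$ with zero integral changes $\rho$, but by (4.1) it does not change $D$. ∎

By Corollary 2.3, if $\rho$ has $a=b-\delta<b$, then its companions with travel time $b+\delta$ have $\beta-\delta$ in place of $\beta$. They are therefore excluded if one also knows the exact radius $\beta$ of the nonhomogeneity.

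## 5. PROFILES THAT AGREE ON AN OUTER LAYER

Let $\rho_1\not\equiv\rho_2$ be profiles with the same $E$ and the same travel time $a=b+\delta\ge b$. By Corollary 2.3 they have the same $\beta$. Put
$$g:=F_2-\frac{\gamma_2}{\gamma_1}F_1.$$
If $\delta=0$, then Theorem 3.1(a) shows that $g$ is a nonzero constant, and we set $\tau:=0$. If $\delta>0$, then $g=A_2\,g_{\chi_2-\chi_1}$ by (4.1), and we set $\tau:=\sup\operatorname{supp}(\chi_2-\chi_1)>0$. In both cases $g$ is the Fourier transform of an even measure whose support ends at $\tau$.

**Proposition 5.1** *These two profiles agree on $[x_0,\infty)$ if and only if*
$$\int_{x_0}^\beta\sqrt{\rho_1(x)}\,dx\le\frac{\delta-\tau}2.$$

PROOF: Since $g$ is even, (2.1) gives
$$F_1(k)F_2(-k)-F_1(-k)F_2(k)=2ik\,g(k)D_1(k).$$
The two profiles have the same $\sigma$, so (2.3) and (2.4) turn this identity into
$$A_1A_2\,\tilde f_1(0;k)\,\tilde f_2(0;k)\int_{-\infty}^\infty[M_1(\xi)-M_2(\xi)]e^{-ik\xi}d\xi=2ik\,g(k)D_1(k).$$

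With the kernel $e^{-ik\xi}$, each $\tilde f_j(0;k)$ is the transform of a finite measure on $(-\infty,0]$. By Wiener's lemma for the half line, so is its reciprocal. Multiplication by $\tilde f_j(0;k)$ therefore preserves the right endpoint of the support. Corollary 2.3 and Titchmarsh's convolution theorem now give
$$\sup\operatorname{supp}(M_1-M_2)=2\beta+\delta+\tau.$$

By the remark after Proposition 2.1, $V_1=V_2$ on $(y_0,\infty)$ if and only if $y_0\ge\beta+(\delta+\tau)/2$. Agreement of the potentials there is equivalent to agreement of $p_1$ and $p_2$ there. Since $x=b-\int_y^ap^{-2}$ and $y=a-\int_x^b\sqrt\rho$, it is also equivalent to $\rho_1=\rho_2$ on $[x_0,\infty)$, where $y_1(x_0)=y_0$. Finally, $y_1(\beta)=\beta+\delta$, which gives the stated form of the condition. ∎

PROOF OF THEOREM 1.4: Put $\ell:=\int_{x_0}^\beta\sqrt\rho$ and $\delta:=a-b$.

Suppose that $\ell\ge\delta/2$ and that another profile with the same $E$ agrees with $\rho$ on $[x_0,\infty)$. Since $x_0<\beta$, it has the same $\beta$. By Corollary 2.3 it then has the same $a$. Proposition 5.1 gives $\ell\le(\delta-\tau)/2<\delta/2$, a contradiction.

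If $\ell<\delta/2$, choose $\tau_0\in(0,\delta)$ with $\ell\le(\delta-\tau_0)/2$. Add to $\chi$ any small nonzero element of $X$ that is supported in $[0,\tau_0]$ and has zero integral. The new profile is different from $\rho$ and has the same $D$. By Proposition 5.1 it agrees with $\rho$ on $[x_0,\infty)$. ∎

The usual sign condition on $\rho-1$ does not restore uniqueness.

**Corollary 5.2** *If $\rho\in\mathcal A$ and $\rho>1$ on $[0,b)$, then infinitely many profiles with the same property have the same $D$.*

PROOF: Perturb $\chi$ as above with $\tau_0=\delta/2$. The new function $p_2$ equals $p$ for $y\ge a-\delta/4$.

As the perturbation tends to zero, $M_2\to M$ in $L^1$, because inversion is continuous in the Wiener algebra. After a shift to $L^1(0,\infty)$, the operators in (2.5) are invertible and depend continuously on $y\in[0,a]$. Hence $p_2\to p$ uniformly, by (2.7). Since $p>1$ on the compact interval $[0,a-\delta/4]$, the same is eventually true of $p_2$. ∎

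## 6. UNIQUENESS WITH HIGHER ANGULAR MOMENTA

For $\operatorname{Re}\nu>0$ and $\lambda=k^2$, let $u_\nu(x;\lambda)$ solve
$$u''+\frac{2\nu+1}{x}\,u'+\lambda\rho u=0,\qquad u(0)=1,\quad u'(0)=0.$$
Equivalently,
$$u(x)=1-\lambda\int_0^xs\,\rho(s)\,\frac{1-(s/x)^{2\nu}}{2\nu}\,u(s)\,ds.\tag{6.1}$$
The fraction has modulus at most $\log(x/s)\le(x-s)/s$. Hence $u_\nu$ is analytic in $(\nu,\lambda)$, and $|u_\nu|\le\cosh\big(x\sqrt{|\lambda|\max\rho}\big)$.

Let $u^0_\nu$ be the solution for $\rho\equiv1$, and put
$$W_\nu(\lambda):=b^{2\nu+1}\big[u_\nu^0u_\nu'-(u_\nu^{0})'u_\nu\big]_{x=b}=\lambda\int_0^b(1-\rho)\,u_\nu u_\nu^0\,x^{2\nu+1}dx.\tag{6.2}$$
For $\nu=l+\frac12$, the radial part of $\Psi$ is $x^lu_\nu$. So the transmission eigenvalues of angular momentum $l$, with their multiplicities, are the zeros of $W_{l+1/2}$. In particular, $W_{1/2}(k^2)=D(k)$.

Define
$$P(x):=\int_x^\infty s\,[1-\rho(s)]\,ds,\qquad Y(x):=\int_0^xs\,[1+\rho(s)]\,ds=x^2+P(x)-P(0),$$
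$$m(\nu):=\int_0^b(1-\rho)\,x^{2\nu+1}dx=2\nu\int_0^\infty P(x)\,x^{2\nu-1}dx.$$
Insert the first iterate of (6.1) into (6.2), and write $(x^{2\nu}-s^{2\nu})/(2\nu)=\int_s^xt^{2\nu-1}dt$. Changing the order of integration gives
$$W_\nu(\lambda)=\lambda\,m(\nu)-\lambda^2\int_0^\infty P(x)Y(x)\,x^{2\nu-1}dx+O(\lambda^3),\qquad\lambda\to0.\tag{6.3}$$

We also need the behavior for large $k$. Let $\nu=l+\frac12$ and $\phi_l:=x^{l+1}u_\nu$. The function $\varphi(y):=\rho(0)^{\nu/2}p(y)\phi_l(x)$ behaves like $y^{l+1}$ at the origin and solves
$$-\varphi''+\Big[\frac{l(l+1)}{y^2}+q\Big]\varphi=k^2\varphi,\qquad q:=V+l(l+1)\Big[\frac1{x^2\rho}-\frac1{y^2}\Big].$$
The bracket in $q$ is $O(1/y)$, so $yq\in L^1(0,a)$. Under this condition, the standard estimates for perturbed Bessel equations [12, Section 2] give, as $k\to\infty$ in $\mathbf C$,
$$\begin{aligned}k^{l+1}\phi_l(b)&=(2l+1)!!\,\rho(0)^{-\nu/2}\sin(ka-l\pi/2)+o\big(e^{a|\operatorname{Im}k|}\big),\\ k^{l}\phi_l'(b)&=(2l+1)!!\,\rho(0)^{-\nu/2}\cos(ka-l\pi/2)+o\big(e^{a|\operatorname{Im}k|}\big).\end{aligned}\tag{6.4}$$
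Consequently,
$$k^{2l+1}W_\nu(k^2)=[(2l+1)!!]^2\rho(0)^{-\nu/2}\sin(\sigma k)+o(1),\qquad k\to+\infty.\tag{6.5}$$

When $\sigma=0$, formula (6.5) carries no information about the normalization of $W_\nu$. The next lemma replaces it.

**Lemma 6.1** *Let $\rho\in\mathcal A$ with $\rho\not\equiv1$, and let $0<z_0\le1/(2b^2\max\rho)$. There is an $\eta>0$ such that, for all large real $\nu$, the function*
$$U_\nu(z):=\frac{u_\nu(b;\nu^2z)}{u_\nu^0(b;\nu^2z)}$$
*is analytic and has no zeros in $|z|<z_0$, and it takes there every value $\zeta$ with $e^{-\eta\nu}\le|\zeta|\le2$.*

PROOF: The function $\exp\big(\nu\int_0^xs\,r(s)\,ds\big)$ equals $u_\nu(x;\nu^2z)$ if $r$ is a continuous solution of
$$r(x)=-\int_0^1\big[x^2t^2r(xt)^2+z\rho(xt)\big]\,\nu t^{2\nu+1}dt.$$
The measure $\nu t^{2\nu+1}dt$ has mass less than $\frac12$. Hence, for $|z|\le z_0$, the right side maps the ball $\sup_{[0,b]}|r|\le1/(2b^2)$ into itself and has Lipschitz constant at most $\frac12$ there. Its fixed point $r_\nu$ is analytic in $z$.

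As $\nu\to\infty$, the measure tends to a point mass $\frac12$ at $t=1$. The limiting equation has the solution $r_\infty=(\sqrt{1-zx^2\rho}-1)/x^2$, which lies in the same ball. By the uniform contraction, $r_\nu\to r_\infty$ uniformly in $x$ and $z$. The same applies to the profile $1$. Therefore $U_\nu$ is analytic and has no zeros, and uniformly for $|z|\le z_0$,
$$\frac1\nu\log U_\nu(z)\to\Gamma(z):=\int_0^b\Big(\sqrt{1-zx^2\rho}-\sqrt{1-zx^2}\Big)\frac{dx}x.$$

We claim that $\Gamma\not\equiv0$. Otherwise, the function $R(x):=x^2\rho(x)$ satisfies $\int_0^bR^n\,dx/x=b^{2n}/(2n)$ for all $n\ge1$. Comparing moments, we see that the image under $R$ of the measure $R\,dx/x$ on $(0,b)$ is $dt/2$ on $[0,b^2]$.

A critical point of the $C^1$ function $R$ in $(0,b]$ would make the density of this image unbounded. So $R$ is increasing, and $\int_0^xR\,ds/s=R(x)/2$. This gives $xR'=2R$, and hence $\rho\equiv1$, a contradiction.

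Since $\Gamma(0)=0$ and $\Gamma\not\equiv0$, Rouché's theorem gives an $\eta>0$ such that $\nu^{-1}\log U_\nu$ takes every value of modulus at most $2\eta$ for large $\nu$. The lemma follows. ∎

PROOF OF THEOREM 1.5: We repeatedly use the following consequence of the Blaschke condition. A bounded analytic function in $\operatorname{Re}\nu>\frac14$ that vanishes at $\nu=l+\frac12$ for all $l\in L$ vanishes identically. Each expression to which we apply it is bounded after division by $C^{\nu}$ for a suitable constant $C>0$.

The functions $W_\nu$ have order at most $\frac12$ in $\lambda$. Hence there are constants $c_l\ne0$ with
$$W^{(2)}_\nu=c_lW_\nu^{(1)},\qquad \nu=l+\tfrac12,\quad l\in L.\tag{6.6}$$
By (6.3) we have $m_2=c_lm_1$ at these points. So if one profile is identically $1$, then so is the other, and we may assume that neither is. By (6.5), $|\sigma_1|=|\sigma_2|$. We consider two cases.

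(a) *The case $\sigma_1\ne0$.* Write $\sigma_2=\epsilon\sigma_1$ with $\epsilon=\pm1$, and put $\kappa:=[\rho_2(0)/\rho_1(0)]^{1/4}$. Then (6.5) gives $c_l=\epsilon\kappa^{-2\nu}$.

Comparing the two coefficients in (6.3), we obtain two identities between Mellin transforms. They hold for $\nu\in L+\frac12$, and hence for all $\nu$. Therefore
$$P_2(x)=\epsilon P_1(\kappa x),\qquad P_2(x)Y_2(x)=\epsilon P_1(\kappa x)Y_1(\kappa x).$$
On the nonempty open set where $P_1(s)\ne0$, it follows that $Y_2(s/\kappa)=Y_1(s)$, that is,
$$(1-\epsilon)\big[P_1(s)-P_1(0)\big]=(\kappa^{-2}-1)s^2.$$

If $\epsilon=1$, then $\kappa=1$. Thus $P_1=P_2$ and $\rho_1\equiv\rho_2$.

If $\epsilon=-1$, then $P_1(s)=P_1(0)+Cs^2$ and $P_1'(s)=2Cs$ on that set, for some constant $C$. The supremum of the set is $\beta_1>0$, where $P_1$ and $P_1'$ both vanish. By continuity $C=0$ and $P_1(0)=0$, so $P_1$ vanishes on the set. This is a contradiction.

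(b) *The case $\sigma_1=\sigma_2=0$.* Fix $l\in L$. By (6.6), the Cauchy data of $u^{(2)}_\nu-c_lu_\nu^{(1)}$ at $x=b$ are a multiple of those of $u^0_\nu$. The multiplier is entire in $\lambda$, because the latter data never vanish simultaneously.

All three travel times equal $b$. So (6.4) shows that $|k\phi_l(b)|+|\phi_l'(b)|$ is comparable to $|k|^{-l}e^{b|\operatorname{Im}k|}$ for each of the three solutions when $|k|$ is large. The multiplier is thus bounded, and it equals its value $1-c_l$ at $\lambda=0$. Together with $m_2=c_lm_1$, this gives
$$m_1(\nu)\big[u_\nu^{(2)}-u_\nu^0\big](b;\lambda)=m_2(\nu)\big[u_\nu^{(1)}-u_\nu^0\big](b;\lambda).\tag{6.7}$$
This holds for $\nu\in L+\frac12$, and hence for all $\nu$.

Apply Lemma 6.1 to both profiles, with common $z_0$ and $\eta$. For large real $\nu$, (6.7) reads
$$m_1U_\nu^{(2)}-m_2U_\nu^{(1)}=m_1-m_2.$$
Suppose that $|m_1|\le|m_2|$ and $m_2\ne0$. Then $m_1\ne0$, since $U_\nu^{(1)}$ is not constant. As $U^{(2)}_\nu$ has no zeros, $U_\nu^{(1)}$ omits the value $1-m_1/m_2$, whose modulus is at most $2$. By the lemma, that modulus must be less than $e^{-\eta\nu}$.

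The same argument applies with the profiles exchanged. Writing $\beta:=\max(\beta_1,\beta_2)$, we conclude that
$$\Big|\int_0^b(\rho_1-\rho_2)\,x^{2\nu+1}dx\Big|\le e^{-\eta\nu}\max_j|m_j(\nu)|=O\big((\beta e^{-\eta/2})^{2\nu}\big),\qquad\nu\to+\infty.$$

If the Laplace transform of an integrable function on $(0,\infty)$ is $O(e^{-c\nu})$ as $\nu\to+\infty$, then the function vanishes on $(0,c)$; see [18, Appendix 2]. Using the variable $2\log(\beta/x)$, we obtain
$$\rho_1(x)=\rho_2(x),\qquad x\ge\beta e^{-\eta/2}.\tag{6.8}$$

Finally, (6.6) gives $W^{(1)}_\nu(\lambda)W^{(2)}_\nu(\mu)=W^{(1)}_\nu(\mu)W^{(2)}_\nu(\lambda)$ for all $\lambda$ and $\mu$, first for $\nu\in L+\frac12$ and then for all $\nu$. At $\nu=\frac12$, this and Corollary 2.3 show that the two profiles have the same $E$. If they were different, Proposition 5.1 with $\delta=\tau=0$ would allow them to agree on $[x_0,\infty)$ only for $x_0\ge\beta$. This contradicts (6.8). ∎

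## 7. EXAMPLES

The first example shows that the count of sign changes in Theorem 1.2 does not follow from the other conditions.

**Example 7.1** For $\delta>0$, let
$$kE(k)=B\,\frac{k^2\sin(\delta k)}{k^2-\pi^2/\delta^2},$$
with $B$ chosen so that $E(k)\sim k^2$ at the origin. Then (1.6) holds with $w(t)=-B(\pi/\delta)\sin(\pi t/\delta)$ on $[0,\delta]$ and $w=0$ elsewhere. Every requirement in (II) is met except the last, since there are only $n-1$ sign changes. Hence the numbers $0,(2\pi/\delta)^2,(3\pi/\delta)^2,\dots$ are not the special transmission eigenvalues of any profile in $\mathcal A$.

**Example 7.2** For $\delta>0$, let
$$kE(k)=B\sin(\delta k)\Big[1-\frac{\sin^2(bk)}{(bk)^2}\Big],\qquad B=\frac3{\delta b^2}.$$
Put $T(t):=\max(2b-|t|,0)/(4b^2)$. Then (1.6) holds with $w(t)=B[T(t+\delta)-T(t-\delta)]$. The positive zeros of $E$ are the simple zeros $n\pi/\delta$, so (II) holds.

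By Theorem 4.1, $E$ corresponds to an infinite-dimensional family of profiles with $a=b+\delta$. Since $w(\delta^-)\ne0$, Theorem 3.1(b) shows that it corresponds to none with $a<b$.

The last example shows that Theorem 1.5 does not extend to all discontinuous profiles.

**Example 7.3** Take $c>1$ and $0<x_1<b/c$. Let $\rho_1=c^2$ on $[0,x_1)$ and $\rho_2=c^{-2}$ on $[0,cx_1)$, with both equal to $1$ elsewhere. For each $l$, both functions $W_{l+1/2}(k^2)$ are nonzero constant multiples of
$$k^{1-2l}\big[c\,j_l(kx_1)\,j_l'(ckx_1)-j_l'(kx_1)\,j_l(ckx_1)\big],$$
where $j_l$ is the spherical Bessel function. Hence these two homogeneous balls have the same transmission eigenvalues for every angular momentum.
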